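\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\n{\nabla}
\def\p{\partial}
\def\a{\alpha}
\def\O{\Omega}
\def\S{\Sigma}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{The anisotropic capillary Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of convex capillary hypersurfaces in $\R^{n+1}_+$ by the $\a$-th power of the Gauss curvature, weighted by an arbitrary even anisotropy. For acute contact angles, we show that every strictly convex initial hypersurface shrinks to a point and converges after rescaling to a unique soliton, provided $\a\ge\a_n$. The explicit threshold satisfies $\a_2<1.003$ and $\a_n=O(\log\log n)$. For even initial data the same holds for all $\a\ge1$. We also show that even solitons are unique for every even anisotropy if and only if $\a\geq1$ and the contact angle is at most $\pi/2$. The case of non-even initial data with $1\le\a<\a_n$ is not settled here.
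\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Firey \cite{Firey} proposed the Gauss curvature flow as a model of a worn stone, and asked whether every convex stone becomes round. The answer is yes, by work of Tso \cite{Tso}, Andrews \cite{And99}, Guan--Ni \cite{GN}, Andrews--Guan--Ni \cite{AGN} and Brendle--Choi--Daskalopoulos \cite{BCD}. Much less is known when the rate of wear depends on the normal direction. For curves and an even anisotropy, Gage \cite{Gage} proved convergence to a unique shape; see also \cite{And98}. Yagisita \cite{Yag} showed that uniqueness fails for general anisotropies. In higher dimensions the flow still shrinks to a point \cite{And00}, and has weak subsequential limits \cite{BG}. Uniqueness of the limit among all convex bodies is known for nearly constant anisotropy \cite{BS,CFL}.

Mei--Wang--Weng \cite{MWW} introduced a capillary version of the flow. They proved convergence to a soliton for acute angles and conjectured that the soliton is a spherical cap. They also pointed out that their problem is anisotropic in nature, and parallels the uniqueness question attached to the logarithmic Brunn--Minkowski conjecture \cite{BLYZ}. This article treats the capillary problem for an arbitrary even anisotropy.

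Let $\S\subset\overline{\R^{n+1}_+}$, $n\geq1$, be a strictly convex hypersurface meeting $\p\R^{n+1}_+$ at the constant angle $\theta$. Its unit normal $\nu$ ranges over
\[
\SS_\theta=\{\nu\in\SS^n\mid \nu_{n+1}\ge\cos\theta\}.
\]
Put $\tilde\nu=\nu-\cos\theta E_{n+1}$ and $\ell=\<\tilde\nu,\nu\>=1-\cos\theta\,\nu_{n+1}$. A function on $\SS_\theta$, or a hypersurface, is called \emph{even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$. Given $\a>0$ and a smooth positive function $f$ on $\SS_\theta$, we consider
\begin{equation}\label{flow}
\p_tX=-\ell^{-1}\big(f(\nu)K\big)^\a\,\tilde\nu,\qquad \nu_{n+1}=\cos\theta\ \text{ on }\p\S_t,
\end{equation}
where $K$ is the Gauss curvature. Up to dilation, a soliton is given by a support function $h>0$ with $\n^2h+h\sigma>0$ and
\begin{equation}\label{soliton}
\left\{\begin{array}{ll}
h^{1/\a}\det(\n^2h+h\sigma)=f&\text{in }\SS_\theta,\\[2pt]
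\n_\mu h=\cot\theta\,h&\text{on }\p\SS_\theta.
\end{array}\right.
\end{equation}
Here $\sigma$ is the round metric and $\mu$ the outward conormal. This is the capillary $L_p$ Minkowski problem with $p=1-1/\a$; see \cite{HHI} for existence of even solutions. The flow of \cite{MWW} is the case $\a=1$, $f=\ell$.

Define
\begin{equation}\label{alphan}
\kappa_n=\frac{n+2}{2n}\log(n+1),\qquad
\a_n=\min\Big\{\frac{(\kappa_n+1)^2}{4\kappa_n},\ 7+6\log\big(1+\log(n+1)\big)\Big\}.
\end{equation}
Then $1<\a_n=O(\log\log n)$. Numerically, $\a_2<1.003$, $\a_n<1.04$ for $n\le10$, and $\a_n<2$ for $n\le10^5$.

\begin{thm}\label{thm-flow}
Let $\theta\in(0,\pi/2)$, let $f$ be even, and let $\S_0$ be a smooth strictly convex capillary hypersurface. Assume that
\[
\text{either}\quad \a\ge\a_n,\qquad\text{or}\quad \a\ge1\ \text{ and $\S_0$ is even.}
\]
Then the solution of \eqref{flow} stays strictly convex and shrinks to a point $o\in\p\R^{n+1}_+$ in finite time. Rescaled about $o$ to enclose unit volume, it converges smoothly to a dilate of the unique even solution of \eqref{soliton}.
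\end{thm}

Thus the limit shape depends only on $f$, $\theta$ and $\a$. The next theorem contains the classification behind this, and shows that the restrictions on $\theta$ and $\a$ in the even case are needed. We call $\S$ \emph{horizontally centered} if the centroid of the enclosed body $\widehat\S$ lies on the $x_{n+1}$-axis.

\begin{thm}\label{thm-soliton}
Let $\theta\in(0,\pi)$ and $\a>0$.
\begin{enumerate}
\item If $\theta\le\pi/2$, $\a\ge\a_n$ and $f$ is even, then \eqref{soliton} has at most one solution.
\item If $\theta\le\pi/2$ and $\a\ge1$, then \eqref{soliton} has at most one horizontally centered solution. In particular, it has at most one even solution.
\item If $\theta>\pi/2$ or $\a<1$, then there is a rotationally symmetric $f$ for which \eqref{soliton} has two rotationally symmetric solutions.
\end{enumerate}
\end{thm}

For $f=\ell^{1/\a}$, the function $h=\ell$ is a solution. So parts (1) and (2) give the corresponding cases of the spherical cap conjectures in \cite[Sections 1 and 5]{MWW}. Part (1) rests on a statement about arbitrary convex bodies. We write $h_\O$ and $S_\O$ for the support function and the surface area measure.

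\begin{thm}\label{thm-sym}
Let $\O\subset\R^{n+1}$ be a convex body containing the origin, possibly on its boundary, and let $\a\ge\a_n$. If the measure $h_\O^{1/\a}\,dS_\O$ is invariant under $u\mapsto-u$, then $\O=-\O$.
\end{thm}

We now describe the proofs and their sources. Two recent results are used as black boxes. One is the logarithmic Minkowski inequality, proved for symmetric bodies in \cite{OAI} and for centered bodies by Liu--Sun--Xiong \cite{LSX}. The other is Dar's inequality, conjectured in \cite{Dar} and proved in \cite{DarProof}. Theorem \ref{thm-soliton}(2) is a short consequence of \cite{LSX} and a reflection, of the kind used in \cite[Section 2]{MWW}.

The difficulty in Theorem \ref{thm-sym} is that a soliton need not be centered, so its equation and these inequalities refer to different origins. We compare $\O$ with $-\O$ at the centroid, and pass back to the origin by adding a multiple of the identity $\int u\,dS_\O=0$. The logarithm is unbounded below, so this argument alone gives a threshold of order $\log n$. Dar's inequality allows us to truncate the logarithm (Proposition \ref{prop-trunc}), which lowers the order to $\log\log n$.

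The entropy and the curvature estimates for the flow follow \cite{AGN,GN,MWW,Tso}. We first identify the limit in the Hausdorff sense, and the lower bound for the support function is then automatic. Theorem \ref{thm-soliton}(3) is proved by bifurcation. For closed hypersurfaces, non-uniqueness with even data and $p<0$ is known; see \cite{Mil}.

\medskip\noindent\emph{Organization of the paper.}
Section \ref{sec2} collects preliminaries and proves the truncated inequality. Section \ref{sec3} proves the uniqueness statements. Sections \ref{sec4} and \ref{sec5} treat the flow and its normalization. Section \ref{sec6} proves non-uniqueness, and Section \ref{sec7} records what is left open.

\section{Preliminaries on convex capillary hypersurfaces}\label{sec2}

Throughout, $N=n+1$ and $p=1-1/\a$.

\subsection{Support function and reflection}
Strictly convex capillary hypersurfaces correspond to functions $h$ on $\SS_\theta$ with
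\[
A=(a_{ij})=\n^2h+h\sigma>0,\qquad \n_\mu h=\cot\theta\,h\ \text{ on }\p\SS_\theta;
\]
see \cite[Section 2.1]{MWW}. We have $K=1/\det A$ and $V:=|\widehat\S|=\frac1N\int h\det A\,d\sigma$. The function $\ell$ and the horizontal linear functions satisfy the same boundary condition, and $\n^2\ell+\ell\sigma=\sigma$.

Let $\theta\le\pi/2$, and let $R$ be the reflection in $\p\R^{n+1}_+$. If $x_{n+1}\ge0$ and $\nu\in\SS_\theta$, then $\<x,R\nu\>\le\<x,\nu\>$. Hence the \emph{double}
\[
\O=\widehat\S\cup R\widehat\S=\{x\mid \<x,\nu\>\le h(\nu)\text{ and }\<x,R\nu\>\le h(\nu)\text{ for all }\nu\in\SS_\theta\}
\]
is a convex body. On $\SS_\theta$ we have $h_\O=h$ and $dS_\O=\det A\,d\sigma$. Both are $R$-invariant, and $S_\O$ vanishes outside $\SS_\theta\cup R\SS_\theta$. Extend $f$ to $\hat f$ on $\SS^n$ by reflection and by zero. Then \eqref{soliton} implies
\begin{equation}\label{weak}
h_\O^{1/\a}\,dS_\O=\hat f\,d\sigma .
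\end{equation}
If $f$ is even, then $\hat f(-u)=\hat f(u)$. If $\S$ is horizontally centered, then $\O$ is \emph{centered}, that is, its centroid is the origin.

\subsection{Two inequalities from convex geometry}
For a convex body $\O\subset\R^N$ with the origin in its interior, let
\[
d\overline V_\O=\frac{h_\O\,dS_\O}{N|\O|},\qquad \Psi(\O)=\min_{\xi\in\R^N}\int_\O e^{-\<\xi,x\>}dx .
\]
The first is a probability measure. We have $\Psi(\O)\le|\O|$, with equality if $\O$ is centered. The minimizing weight has barycenter zero.

\begin{thm}[{\cite[Theorems 1.2 and 1.5]{LSX}}]\label{thm-logM}
If $\O$ is centered and $\O'$ contains the origin in its interior, then
\begin{equation}\label{logM}
\int_{\SS^n}\log\frac{h_{\O'}}{h_\O}\,d\overline V_\O\ge\frac1N\log\frac{\Psi(\O')}{|\O|}.
\end{equation}
If $\O'$ is also centered, equality holds only when $\O=\O_1\oplus\dots\oplus\O_r$ and $\O'=c_1\O_1\oplus\dots\oplus c_r\O_r$, with summands in complementary subspaces and $c_i>0$.
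\end{thm}

For non-centered $\O'$, \eqref{logM} is the limit $q\to0$ of the inequality
$\int(h_{\O'}/h_\O)^q\,d\overline V_\O\ge(\Psi(\O')/|\O|)^{q/N}$ in \cite[Theorem 1.5]{LSX}.

\begin{thm}[\cite{DarProof}]\label{thm-Dar}
Let $\O,\O'\subset\R^d$ be convex bodies and $M=\max_z|\O\cap(\O'+z)|$. Then
\begin{equation}\label{Dar}
M^{1/d}+\big(|\O||\O'|/M\big)^{1/d}\le|\O+\O'|^{1/d}.
\end{equation}
\end{thm}

We need a version without the unknown translation. It follows by the usual tensor power argument.

\begin{lem}\label{lem-Dar}
If $\O,\O'\subset\R^N$ are centered, then \eqref{Dar} holds with $d=N$ and $M=\Psi(\O\cap\O')$.
\end{lem}

\begin{proof}
For a convex body $C$ with the origin in its interior, put
\[
C^{(k)}=\{(x_1,\dots,x_k)\in C^k\mid x_1+\dots+x_k=0\}.
\]
We measure its volume in the coordinates $x_1,\dots,x_{k-1}$. Let $\varrho$ be the probability density proportional to $e^{-\<\xi,x\>}1_C$, where $\xi$ is the minimizer in $\Psi(C)$. Then $|C^{(k)}|=\Psi(C)^k\varrho^{*k}(0)$. Since $\varrho$ is bounded and has mean zero, the local central limit theorem shows that $k^{N/2}\varrho^{*k}(0)$ has a positive limit. Thus $|C^{(k)}|^{1/k}\to\Psi(C)$.

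The function $z\mapsto|\O^{(k)}\cap(\O'^{(k)}+z)|$ on $\{z_1+\dots+z_k=0\}$ is log-concave and invariant under permutations. Every orbit has average zero, so the maximum is attained at $z=0$ and equals $|(\O\cap\O')^{(k)}|$. Also $\O^{(k)}+\O'^{(k)}\subset(\O+\O')^{(k)}$. Apply Theorem \ref{thm-Dar} with $d=N(k-1)$, let $k\to\infty$, and use $\Psi(\O+\O')\le|\O+\O'|$.
\end{proof}

\subsection{A truncated logarithmic Minkowski inequality}
A centered body satisfies the classical bound \cite{BF}
\begin{equation}\label{Radon}
h_\O(-u)\le Nh_\O(u).
\end{equation}

\begin{prop}\label{prop-trunc}
Let $\O\subset\R^N$ be centered, $G=\frac12(\O-\O)$, and $c=1+\log(1+\log N)$. Then
\[
\int_{\SS^n}\max\Big\{\log\frac{h_\O}{h_G},\,-c\Big\}\,d\overline V_\O\le0 .
\]
\end{prop}

\begin{proof}
Normalize $|\O|=1$. Put $r=h_\O/h_G$ and $\gamma=|G|^{1/N}$. By \eqref{logM},
\begin{equation}\label{gamma}
\log\gamma\le-\int\log r\,d\overline V_\O .
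\end{equation}
Fix $\varepsilon\in(0,1)$. The Minkowski average of $\O+\varepsilon G$ and its negative is $(1+\varepsilon)G$. The Brunn--Minkowski inequality therefore gives $|\O+\varepsilon G|^{1/N}\le(1+\varepsilon)\gamma$.

Write $\Psi(\O\cap\varepsilon G)^{1/N}=\varepsilon\gamma y$. By Lemma \ref{lem-Dar} and the weighted AM--GM inequality,
\[
(1+\varepsilon)\gamma\ge\varepsilon\gamma y+y^{-1}\ge(1+\varepsilon)(\gamma y)^{\frac\varepsilon{1+\varepsilon}}\,y^{-\frac1{1+\varepsilon}} .
\]
Hence $y\ge\gamma^{-1/(1-\varepsilon)}$. Now apply \eqref{logM} with $\O'=\O\cap\varepsilon G$. Since $h_{\O'}/h_\O\le\varepsilon/\max\{r,\varepsilon\}$, we obtain
\[
\int\log\max\{r,\varepsilon\}\,d\overline V_\O\le-\log(\gamma y)\le\frac{\varepsilon}{1-\varepsilon}\log\gamma .
\]
Together with \eqref{gamma}, this gives
\[
\int\big((1-\varepsilon)\log\max\{r,\varepsilon\}+\varepsilon\log r\big)\,d\overline V_\O\le0 .
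\]
The integrand is at least $\log r$. By \eqref{Radon} we have $r\ge1/N$, so it is also at least $\log\varepsilon-\varepsilon\log N$. For $\varepsilon=1/(1+\log N)$, the last quantity is at least $-c$.
\end{proof}

\section{Uniqueness of solitons}\label{sec3}

\subsection{Centered solutions}

\begin{prop}\label{prop-centered}
For $\a\ge1$, equation \eqref{weak} has at most one solution among centered convex bodies.
\end{prop}

\begin{proof}
Let $\O,\O'$ be two solutions and put $w=\log(h_{\O'}/h_\O)$. Then $h_{\O'}\,dS_{\O'}=e^{pw}h_\O\,dS_\O$. If $p>0$, then \eqref{logM} and Jensen's inequality give
\[
\frac1N\log\frac{|\O'|}{|\O|}\le\int w\,d\overline V_\O\le\frac1p\log\int e^{pw}\,d\overline V_\O=\frac1p\log\frac{|\O'|}{|\O|}.
\]
Since $p<N$, we get $|\O'|\ge|\O|$. By symmetry the volumes agree, and equality holds in \eqref{logM}. If $p=0$, the volumes and the measures $\overline V$ agree. Applying \eqref{logM} in both orders again gives equality.

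The measure $S_\O$ is absolutely continuous, so it is not carried by finitely many proper subspaces. Hence $\O$ is not a nontrivial direct sum. So $\O'$ is a dilate of $\O$, and $\O'=\O$.
\end{proof}

\subsection{Two elementary inequalities}
In this section $t,s,\tau$ are real variables, not times. We assume that $|\tau|\le n/(n+2)$, and that $t,s\in[-1,1]$ are related by
\begin{equation}\label{ts}
(1-t)(1+s)^\a=(1+t)(1-s)^\a .
\end{equation}
Thus $t=\tanh(\a\artanh s)$ if $|s|<1$, and $t=s$ if $|s|=1$.

\begin{lem}\label{lem-Q1}
Let $\kappa=\kappa_n$ and $\a\ge(\kappa+1)^2/(4\kappa)$. Then
\[
Q_1:=(\tau-s)\artanh\tau+\kappa s(t-\tau)>0\qquad\text{unless } s=\tau=0 .
\]
\end{lem}

\begin{proof}
Changing all signs, we may assume $s\ge0$. The case $s=0$ is clear. The constant $\kappa>1$ is the value of $\artanh\tau/\tau$ at $\tau=n/(n+2)$. So $\artanh\tau\le\kappa\max\{\tau,0\}$. We also use the form
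\[
Q_1=(\tau-s)(\artanh\tau-\kappa s)+\kappa s(t-s).
\]
If $s=1$, both factors of the first term are negative and the second term vanishes.

Let $0<s<1$, so that $t>s$. If $\tau\le s$, the first term is nonnegative and the second is positive. If $s<\tau\le t$, positivity is clear from the definition of $Q_1$.

Let $\tau>t$, and put $a=\artanh s$ and $x=\artanh\tau>\a a$. We may assume $x<\kappa s$, since otherwise the second form is positive. Strict concavity of $\tanh$ gives
\[
\tau-s<(t-s)\frac{x-a}{(\a-1)a}.
\]
As $(x-a)(\kappa s-x)\le(\kappa s-a)^2/4$, it follows that
\[
Q_1>\kappa s(t-s)\Big(1-\frac{(y-1)^2}{4y(\a-1)}\Big),\qquad y=\frac{\kappa s}{a}\in(1,\kappa].
\]
Finally, $(y-1)^2/(4y)\le(\kappa-1)^2/(4\kappa)\le\a-1$.
\end{proof}

\begin{lem}\label{lem-Q2}
Let $c\ge1$, $\a\ge1+6c$ and $\chi(r)=r\max\{\log r,-c\}$. Then
\[
Q_2:=\tfrac12(1+s)\chi(1-\tau)+\tfrac12(1-s)\chi(1+\tau)+2cs(t-\tau)>0\qquad\text{unless } s=\tau=0 .
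\]
\end{lem}

\begin{proof}
Again assume $s\ge0$. Since $\chi(r)\ge r\log r$, we have $\chi(1-\tau)+\chi(1+\tau)\ge\tau^2$. Therefore
\begin{equation}\label{Q2}
Q_2\ge\tfrac12(1-s)\tau^2+s\chi(1-\tau)+2cs(t-\tau).
\end{equation}

\emph{Case 1: $t\le3/4$.} Since $\artanh(3/4)<1$, we have $s\le1/\a\le1/7$ and $t\ge\frac34\a s$. Using $\chi(1-\tau)\ge-\tau$ in \eqref{Q2},
\[
Q_2\ge\tfrac37\tau^2-(1+2c)s\tau+\tfrac32c\a s^2 .
\]
This form is positive definite, because $(1+2c)^2\le9c^2<\frac{18}7c\a$.

\emph{Case 2: $t>3/4$.} Now $s>0$. Using $\chi(1-\tau)\ge-c(1-\tau)$ in \eqref{Q2},
\[
Q_2\ge\tfrac12(1-s)\tau^2+cs(1-\tau)-2cs(1-t).
\]
If $\tau\le1/2$, the second term exceeds $2cs(1-t)$. If $\tau>1/2$, then $Q_2>\frac18(1-s)-2cs(1-t)$. By \eqref{ts},
\[
1-t\le2\Big(\frac{1-s}{1+s}\Big)^\a\le2(1-s)e^{-2(\a-1)s}.
\]
Since $se^{-2(\a-1)s}\le1/(12ec)$, we get $2cs(1-t)\le(1-s)/(3e)\le(1-s)/8$.
\end{proof}

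\subsection{Proof of Theorem \ref{thm-sym}}
Let $z$ be the centroid of $\O$, and let $g(u)=\frac12(h_\O(u)+h_\O(-u))>0$. Define odd functions $t,\tau$ on $\SS^n$ by
\[
h_\O=g(1-t),\qquad h_{\O-z}=g(1-\tau).
\]
Then $|t|\le1$ and $\tau-t=\<z,u\>/g$. By \eqref{Radon}, $|\tau|\le n/(n+2)$. Let $m$ be the even part of the measure $g\,dS_\O$, and write
\[
g\,dS_\O=(1+s)\,dm,\qquad s\text{ odd},\quad|s|\le1 .
\]
The hypothesis says that $(1-t)^{1/\a}(1+s)$ is even. So \eqref{ts} holds $m$-almost everywhere. The identity $\int\<z,u\>\,dS_\O=0$ becomes
\begin{equation}\label{closure}
\int s(t-\tau)\,dm=0 .
\end{equation}
The measure $\overline V_{\O-z}$ is a positive multiple of $(1-\tau)(1+s)\,dm$.

Suppose first that $\a\ge(\kappa_n+1)^2/(4\kappa_n)$. Apply \eqref{logM} to the centered bodies $\O-z$ and $z-\O$, which have the same volume. Discarding the odd part of the integrand, we get
\[
0\le\int(1-\tau)(1+s)\artanh\tau\,dm=\int(s-\tau)\artanh\tau\,dm .
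\]
With \eqref{closure}, this gives $\int Q_1\,dm\le0$.

Otherwise $\a\ge1+6c$, with $c$ as in Proposition \ref{prop-trunc}. That proposition, applied to $\O-z$, reads $\int\chi(1-\tau)(1+s)\,dm\le0$. Taking the even part and adding $2c$ times \eqref{closure} gives $\int Q_2\,dm\le0$.

In either case, Lemma \ref{lem-Q1} or \ref{lem-Q2} shows that $s=\tau=t=0$ $m$-almost everywhere. Thus $S_\O$ is even, and $\O$ is symmetric about $z$ by Minkowski's uniqueness theorem. Moreover $\<z,u\>=0$ for $S_\O$-almost every $u$, so $z=0$.\qed

\subsection{Proof of Theorem \ref{thm-soliton}(1) and (2)}
The double of a solution satisfies \eqref{weak}. It is centered by assumption in (2), and by Theorem \ref{thm-sym} in (1). Proposition \ref{prop-centered} applies.\qed

\section{The anisotropic capillary Gauss curvature flow}\label{sec4}

In Sections \ref{sec4} and \ref{sec5} we assume the hypotheses of Theorem \ref{thm-flow}. Constants $c,C>0$ depend only on $n,\theta,\a,f$ and $\S_0$.

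\subsection{The scalar flow}
Put $F=(f/\det A)^\a$. As in \cite[Section 3.1]{MWW}, the flow \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
\p_th=-F\ \text{ in }\SS_\theta,\qquad\n_\mu h=\cot\theta\,h\ \text{ on }\p\SS_\theta .
\end{equation}
It has a unique strictly convex solution on a maximal interval $[0,T^*)$, which is smooth for $t>0$. Evenness is preserved. After a shift in time we may assume that the solution is smooth up to $t=0$. Differentiating the boundary condition in time gives $\n_\mu F=\cot\theta\,F$.

Let $(a^{ij})=A^{-1}$, let $H$ be its trace, and let $\L=\p_t-\a Fa^{ij}\n_i\n_j$. Direct computation gives
\begin{equation}\label{evol}
\L F=\a F^2H,\qquad \L h=\a FHh-(1+n\a)F,\qquad \L\ell=\a FH(\ell-1).
\end{equation}

The flat faces of the bodies $\widehat\S_t$ are nested compact sets. Choose a common point $o$ as the origin, taking the center of symmetry if $\S_0$ is even. Since $h$ is strictly decreasing in time, $h>0$ for all $t<T^*$.

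\subsection{Entropy}
Let
\[
\E=\frac1p\log\frac{\int h^pf\,d\sigma}{\int f\,d\sigma}-\frac1N\log V .
\]
When $p=0$, the first term is understood as $\int f\log h\,d\sigma/\int f\,d\sigma$. Put
\[
d\omega=\frac{h\det A}{NV}\,d\sigma,\qquad w=(F/h)^{1/\a},\qquad\bar w=\int w\,d\omega .
\]
Then $\omega$ is a probability measure and $h^pf\,d\sigma=NVw\,d\omega$. Since $V'=-\int F\det A\,d\sigma$,
\begin{equation}\label{dE}
\frac{d\E}{dt}=\int w^\a d\omega-\frac1{\bar w}\int w^{\a+1}d\omega=-\frac1{\bar w}\int(w-\bar w)(w^\a-\bar w^\a)\,d\omega\le0 .
\end{equation}

\begin{prop}\label{prop-radii}
We have $|\E|\le C$ and $\widehat\S_t\subset B_{CV^{1/N}}(0)$. For each $t$ there is $z\in\p\R^{n+1}_+$ with $h(\cdot,t)-\<z,\cdot\>\ge cV^{1/N}$.
\end{prop}

\begin{proof}
Let $x$ be a point of $\widehat\S_t$ farthest from the origin. If $p>0$, use $h(\nu)\ge\<x,\nu\>_+$ and $x_{n+1}\ge0$. If $p=0$, then $\S_t$ is even and $h(\nu)\ge|\<x',\nu'\>|+x_{n+1}\nu_{n+1}$. In both cases
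\[
\E\ge\log\big(|x|V^{-1/N}\big)-C .
\]
As $|x|\ge cV^{1/N}$ and $\E$ is non-increasing, the first two claims follow.

The double of $\widehat\S_t$ has volume $2V$ and diameter at most $CV^{1/N}$. So it contains a ball of radius $cV^{1/N}$. By symmetry and convexity, the center can be taken on $\p\R^{n+1}_+$.
\end{proof}

\subsection{Curvature estimates}

\begin{prop}\label{prop-speed}
On $[0,T^*)$ we have $c\le F\le CV^{-n\a/N}$.
\end{prop}

\begin{proof}
The function $F/\ell$ satisfies the Neumann condition. By \eqref{evol}, $\L(F/\ell)\ge0$ modulo gradient terms. This gives the lower bound.

Fix $t_1<T^*$, and take $z$ from Proposition \ref{prop-radii} at time $t_1$. Then $h_z=h-\<z,\cdot\>$ satisfies $h_z\ge2\rho\ell$ on $[0,t_1]$, where $\rho=cV(t_1)^{1/N}$. The function $\varphi=F/(h_z-\rho\ell)$ satisfies the Neumann condition, and
\[
\L\varphi=\varphi^2(1+n\a-\a\rho H)\qquad\text{modulo }\n\varphi .
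\]
At $t=0$ we have $\varphi\le C/\rho$. At a maximum attained at a positive time, $nK^{1/n}\le H\le C/\rho$, so $\varphi\le C\rho^{-1-n\a}$. As $\rho$ is bounded, the latter bound holds on all of $[0,t_1]$. Finally, $h_z(\cdot,t_1)\le C\rho$.
\end{proof}

The next estimate is stated so that it also covers the normalized flow.

\begin{prop}\label{prop-C2}
Let $h$ solve $\p_th=-F+\eta(t)h$ with $\n_\mu h=\cot\theta\,h$ on some time interval. Suppose that $\Lambda^{-1}\le F\le\Lambda$ and $0\le\eta\le\Lambda$. Then the eigenvalues of $A$ lie between two positive constants that depend only on $\Lambda,n,\theta,\a,f$ and the initial value of $A$.
\end{prop}

\begin{proof}
The determinant of $A$ is bounded above and below. So it suffices to bound $\Phi=\operatorname{tr}A$, and we may assume $n\ge2$. Consider a space-time maximum of $\Phi$ after the initial time.

Suppose that it is interior. We have $\Delta a_{ij}=\n_i\n_j\Phi+na_{ij}-\Phi\sigma_{ij}$, and $\log\det$ is concave. Hence
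\[
-\Delta F\le-F\Delta\log F\le C+\a F\big(a^{ij}\n_i\n_j\Phi+n^2-H\Phi\big).
\]
As $\p_t\Phi=-\Delta F-nF+\eta\Phi$, it follows that $0\le\L\Phi\le C+C\Phi-\a FH\Phi$. The bound on $\det A$ gives $H\ge c\Phi^{1/(n-1)}$, so $\Phi\le C$.

Suppose that the maximum is on the boundary. Choose a frame with $e_n=\mu$ that diagonalizes $A$ on the tangent space of $\p\SS_\theta$. Tangential differentiation of the boundary condition gives, for $i<n$,
\[
a_{in}=0,\qquad\n_\mu a_{ii}=\cot\theta\,(a_{nn}-a_{ii});
\]
see \cite[Section 3.3]{MWW}. The boundary condition for $F$ gives
\[
b:=\n_\mu\log\det A=\n_\mu\log f-\a^{-1}\cot\theta ,
\]
which is bounded. Eliminating $\n_\mu a_{nn}$, we find
\[
0\le\n_\mu\Phi=b\,a_{nn}-\cot\theta\sum_{i<n}\frac{(a_{nn}-a_{ii})^2}{a_{ii}} .
\]
Since $\cot\theta>0$, every ratio $a_{ii}/a_{nn}$ is bounded above and below. Thus $\Phi\le C(\det A)^{1/n}\le C$.
\end{proof}

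\subsection{Contraction to a point}
By H\"older's inequality,
\begin{equation}\label{holder}
\int f\,d\sigma=\int F^{1/\a}\det A\,d\sigma\le\Big(\int F\det A\,d\sigma\Big)^{1/\a}|\S_t|^{1-1/\a}.
\end{equation}
The areas $|\S_t|$ are bounded, so $V'\le-c$ and $T^*<\infty$.

Suppose that $V$ stays bounded away from zero. By Propositions \ref{prop-speed} and \ref{prop-C2}, equation \eqref{scalar} is then uniformly parabolic. It is concave in $\n^2h$ and has a linear oblique boundary condition. The estimates of \cite{Dong} and \cite[Chapter 14]{Lie}, followed by Schauder theory, bound all derivatives. The solution then extends past $T^*$, a contradiction. Hence $V\to0$, and $\S_t$ shrinks to $o$ by Proposition \ref{prop-radii}.

\section{The normalized flow}\label{sec5}

Replace $h$ by $V^{-1/N}h$, and introduce the time $s$ by $ds=V^{-(1+n\a)/N}dt$. We keep the letters $h,A,F,\omega,w$ for the rescaled quantities. The enclosed volume is now $1$, and
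\begin{equation}\label{normalized}
\p_sh=-F+\eta h,\qquad\eta(s)=\frac1N\int F\det A\,d\sigma .
\end{equation}
By Propositions \ref{prop-radii} and \ref{prop-speed} and by \eqref{holder},
\begin{equation}\label{bounds}
0<h\le C,\qquad F\le C,\qquad c\le\eta\le C,\qquad c\le\bar w\le C .
\end{equation}
For the last bound, note that $N\bar w=\int h^pf\,d\sigma$ and $|\E|\le C$. The original volume satisfies $\frac{d}{ds}\log V=-N\eta$ and tends to zero, so $s$ ranges over $[0,\infty)$. Formula \eqref{dE} holds with $s$ in place of $t$.

\subsection{Hausdorff convergence}

\begin{prop}\label{prop-Hausdorff}
The doubles $\O_s$ of the normalized bodies converge as $s\to\infty$. The limit is a dilate of the unique centered solution of \eqref{weak}.
\end{prop}

\begin{proof}
Let $D=-d\E/ds\geq0$. Then $\int_0^\infty D\,ds<\infty$. Since $\a\ge1$, we have $(w-\bar w)(w^\a-\bar w^\a)\ge|w-\bar w|^{\a+1}$. Also $f=wh^{1/\a}\det A$. So \eqref{dE}, \eqref{bounds} and H\"older's inequality give
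\begin{equation}\label{L1}
\begin{aligned}
\int\big|f-\bar wh^{1/\a}\det A\big|\,d\sigma
&\le C\Big(\int|w-\bar w|^{\a+1}h^{1+1/\a}\det A\,d\sigma\Big)^{\frac1{\a+1}}\\
&\le CD^{\frac1{\a+1}} .
\end{aligned}
\end{equation}

Take any sequence $s_j\to\infty$. After passing to a subsequence, $\O_{s_j}$ converges to a convex body $\O$ of volume $2$ containing the origin. There are times $s_j'$ with $|s_j'-s_j|\to0$ and $D(s_j')\to0$. Since $|\p_sh|\le C$, we also have $\O_{s_j'}\to\O$. We may assume that $\bar w(s_j')\to\lambda>0$. By \eqref{L1} and the weak continuity of surface area measures,
\[
\lambda\,h_\O^{1/\a}\,dS_\O=\hat f\,d\sigma .
\]
If $\S_0$ is even, then $\O=-\O$. If $\a\ge\a_n$, the same holds by Theorem \ref{thm-sym}. Thus a dilate of $\O$ is a centered solution of \eqref{weak}. By Proposition \ref{prop-centered} and the volume constraint, $\O$ does not depend on the sequence.
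\end{proof}

\subsection{Proof of Theorem \ref{thm-flow}}
The limit body contains the origin in its interior. Hence $h\ge c$ for all $s\ge0$.

To bound $F$ from below, let $P=\log F+k\log h$ with $k=1+n\a$. On the boundary, $\n_\mu P=(1+k)\cot\theta>0$. So the spatial minimum of $P$ is interior. Along \eqref{normalized}, the right-hand sides of the first two equations in \eqref{evol} acquire the terms $-n\a\eta F$ and $\eta h$. Dropping nonnegative terms,
\[
\L P\ge\eta-k^2F/h .
\]
At a space-time minimum with $s>0$ we therefore have $F\ge\eta h/k^2\ge c$. It follows that $P\ge-C$, and so $F\ge c$ everywhere.

Proposition \ref{prop-C2} now gives $c\sigma\le A\le C\sigma$. Since $c\le\eta\le C$, the solution on $[s-1,s]$ is, up to a bounded dilation, a solution of \eqref{scalar} on a time interval of length comparable to one. The regularity theory quoted in Section \ref{sec4} thus bounds all derivatives of $h$ uniformly in $s$. Together with Proposition \ref{prop-Hausdorff}, this gives smooth convergence. The limit is even and strictly convex, and a dilate of it solves \eqref{soliton}. It is the only even solution, by Theorem \ref{thm-soliton}(2).\qed

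\section{Non-uniqueness}\label{sec6}

Let $\theta\in(0,\pi)$. Denote by $\mathcal X$ the convex set of smooth, positive, rotationally symmetric support functions of strictly convex capillary hypersurfaces. For $h\in\mathcal X$, consider the problem
\begin{equation}\label{eigen}
-a^{ij}(\n_i\n_jv+v\sigma_{ij})=\lambda\,v/h,\qquad\n_\mu v=\cot\theta\,v,
\end{equation}
for rotationally symmetric $v$. Let $\phi\in[0,\theta]$ be the polar angle, let $r=h''+h$, and let $\rho$ be the distance of the profile curve from the axis. For $w=v/h$, problem \eqref{eigen} becomes
\[
-(h^2\rho^{n-1}w')'=(\lambda+n)\,h\,r\rho^{n-1}w,\qquad w'(0)=w'(\theta)=0 .
\]
Its eigenvalues $-n=\lambda_1<\lambda_2<\cdots$ are simple and depend continuously on $h$.

\begin{prop}\label{prop-eigen}
We have $\sup_{\mathcal X}\lambda_2=\infty$ and $\inf_{\mathcal X}\lambda_2\le1$. If $\theta>\pi/2$, then $\inf_{\mathcal X}\lambda_2\le0$.
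\end{prop}

\begin{proof}
Given a smooth function $r>0$ that is constant near $\phi=0$, put
\[
\rho(\phi)=\int_0^\phi r(y)\cos y\,dy,\qquad z(\phi)=\int_\phi^\theta r(y)\sin y\,dy,\qquad h=\rho\sin\phi+z\cos\phi .
\]
Then $h''+h=r$, and the other principal radii equal $\rho/\sin\phi$. So $h\in\mathcal X$ provided that $h>0$, and $\rho>0$ on $(0,\theta]$.

\emph{Nearly conical bodies.} Fix $0<\phi_1<\min\{\theta,\pi/2\}$. Let $r$ be $\varepsilon$ plus a bump of mass $1$ supported in $[\phi_1-\varepsilon,\phi_1]$. For small $\varepsilon$, the function $h$ is uniformly bounded above and below. The function $\rho$ is increasing on $[0,\phi_1]$ and close to $\cos\phi_1$ on $[\phi_1,\theta]$. Hence $\rho(\phi)\le C\rho(y)$ whenever $y$ lies between $\phi$ and $\phi_1$. If $w(\phi_1)=0$, the Cauchy--Schwarz inequality gives
\[
\int w^2h\,r\rho^{n-1}\le C\int r\,|\phi-\phi_1|\,d\phi\int h^2\rho^{n-1}w'^2\le C\varepsilon\int h^2\rho^{n-1}w'^2 .
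\]
By the min-max principle, $\lambda_2+n\ge c/\varepsilon$.

\emph{Nearly truncated cones.} Fix $\phi_1\in(0,\theta)\setminus\{\pi/2\}$ and $L>0$ with $b:=1+L\cos\phi_1>0$. Put $d=L\sin\phi_1$. Let $r$ be $\varepsilon$ plus a bump of mass $1$ in $[\varepsilon,2\varepsilon]$ and a bump of mass $L$ in $[\phi_1-\varepsilon,\phi_1]$.

As $\varepsilon\to0$, the function $h$ converges uniformly to the positive function $h_*$ that equals $\sin\phi+d\cos\phi$ on $[0,\phi_1]$ and $b\sin\phi$ on $[\phi_1,\theta]$. Moreover $\rho\to1$ on $(0,\phi_1)$, and
\[
h\,r\rho^{n-1}d\phi\rightharpoonup M_0\delta_0+M_1\delta_{\phi_1},\qquad M_0=\frac dn,\quad M_1=\frac{bd\,(b^n-1)}{n(b-1)} .
\]
Take the test function $w(\phi)=bd\int_0^{\min\{\phi,\phi_1\}}h_*^{-2}$, minus its mean. Since $\int_0^{\phi_1}h_*^{-2}=1/(bd)$, it increases by $1$ between $0$ and $\phi_1$, and its energy tends to $bd$. Hence
\[
\limsup_{\varepsilon\to0}\lambda_2\le bd\Big(\frac1{M_0}+\frac1{M_1}\Big)-n=\frac{n(b-1)b^n}{b^n-1}.
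\]
The right-hand side tends to $1$ as $L\to0$. If $\theta>\pi/2$, we may take $\phi_1>\pi/2$ and let $b\to0$, and it then tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-soliton}(3)]
Put $\beta=1/\a$. By Proposition \ref{prop-eigen}, there is a segment $(h_s)_{0\le s\le1}$ in $\mathcal X$ with $\lambda_2(0)>\beta>\lambda_2(1)$. Stop it shortly after $\inf\{s\mid\lambda_2(s)<\beta\}$, at a point where $\lambda_2<\beta$. After reparametrizing, we may then also assume that $\lambda_3(s)>\beta$ for all $s$.

Let $v_s$ be the second eigenfunction, normalized to be $1$ at the pole. Let $\mathcal N(h)=\beta\log h+\log\det A$. We seek $k\in\R$ and a rotationally symmetric $v\in C^{2,1/2}(\SS_\theta)$ with $\n_\mu v=\cot\theta\,v$ such that
\[
\mathcal N(h_s+\varepsilon v_s+v)-\mathcal N(h_s)=k\,\frac{v_s}{h_s},\qquad\int v\,v_s\,\frac{\det A_s}{h_s}\,d\sigma=0 .
\]
The derivative $D\mathcal N(h_s)$ maps the $j$-th eigenfunction to $(\beta-\lambda_j(s))/h_s$ times itself. As $\lambda_j(s)\ne\beta$ for $j\ne2$, the linearization of this system in $(v,k)$ is invertible.

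The implicit function theorem and compactness give a continuous family of solutions for $s\in[0,1]$ and small $|\varepsilon|$, with
\[
k(s,\varepsilon)=\varepsilon\big(\beta-\lambda_2(s)\big)+o(\varepsilon).
\]
Fix a small $\varepsilon>0$. Then $k(0,\varepsilon)<0<k(1,\varepsilon)$, so $k(s,\varepsilon)=0$ for some $s$. For this $s$, the functions $h_s$ and $h_s+\varepsilon v_s+v$ are distinct, positive and strictly convex. Both solve \eqref{soliton} with $f=h_s^\beta\det A_s$, and both are smooth by elliptic regularity.
\end{proof}

\section{Perspective}\label{sec7}

Theorem \ref{thm-soliton} determines exactly when even solitons are unique for all even data. Without symmetry, our results stop short of the natural range $\a\ge1$. In particular, they do not cover non-even initial data for $\a=1$, which is the case of Conjecture 1.2 in \cite{MWW}.

For the classification of solitons, the loss occurs only in Theorem \ref{thm-sym}. That theorem would hold for all $\a\ge1$ if every centered body satisfied the Gage-type inequality
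\[
\int_{\SS^n}\frac{h_\O(u)}{h_\O(u)+h_\O(-u)}\,d\overline V_\O(u)\le\frac12 ,
\]
with equality only for symmetric bodies. Indeed, in the notation of Section \ref{sec3}, this inequality and \eqref{closure} give $\int\big((\tau-s)^2+s(t-s)\big)\,dm\le0$, and both terms are nonnegative when $\a\geq1$. We do not prove this inequality here.

\end{document}
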